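\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\val}{\mathsf{Val}}
\newcommand{\mye}{\mathsf{Mye}}
\newcommand{\run}{\mathsf{Run}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{Which No-Regret Buyers Surrender Their Surplus?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A seller who repeatedly auctions an item to ``mean-based'' learners, such as Hedge, can extract the entire welfare as revenue~\cite{BMSW18,CWWZ23}. We study which other learning algorithms share this weakness, a question left open in~\cite{CWWZ23}.

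Our main result is a zero--one law for online mirror ascent with a separable regularizer, governed by the regularizer's growth at the boundary of the simplex. On one side, the seller extracts the full surplus from any number of buyers. On the other side, which contains plain gradient ascent, no adaptive seller earns more than $O(\mye\cdot(1+\log(\val/\mye)))$ per round. Here $\mye$ is Myerson's revenue and $\val$ is the optimal welfare, so this can be an arbitrarily small fraction of the welfare.

We also show that two natural remedies fail. Full surplus extraction remains possible against Fixed Share and other forgetful versions of Hedge, and against the Blum--Mansour no-swap-regret algorithm run for each value. Finally, a seller can earn nearly twice Myerson's revenue against gradient ascent, which answers a question of~\cite{AZL26}.
\end{abstract}

\section{Introduction}\label{sec:intro}
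Bids in repeated auctions are often chosen by learning algorithms, and observed bidding is largely consistent with low regret~\cite{NST15}. Low regret does not, however, protect a buyer from a seller who plans ahead. Call an algorithm \emph{mean-based} if it rarely pulls an arm that is far behind in cumulative reward. Against one such buyer,~\cite{BMSW18} extract nearly the whole welfare as revenue, and~\cite{CWWZ23} do the same against any number of i.i.d.\ buyers.

There are also algorithms that hold the seller to Myerson's revenue~\cite{BMSW18,KSS24,Zhao26,CLWZ26}. They are designed for the purpose, and they tie together the buyer's behavior at different values. Many textbook algorithms belong to neither group: gradient ascent, Fixed Share, and the Blum--Mansour algorithm are examples. The closing question of~\cite{CWWZ23} concerns this gap: \emph{beyond mean-based learning, which algorithms permit full surplus extraction?}

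We answer this question for online mirror ascent with a separable regularizer $\sum_k\psi(z(k))$, subject to a mild regularity condition. The family contains both Hedge and gradient ascent. The answer depends on one number, the \emph{index} of $\psi$, which is the exponent with which $\psi'(z)-\psi'(0)$ vanishes at $z=0$ (Definition~\ref{def:index}). Hedge has index $0$, gradient ascent has index $1$, and $\psi(z)=z^q$ with $q>1$ has index $q-1$.\\

\noindent\textbf{Main Result} (informal --- see Theorem~\ref{thm:main}): If the index is zero, a monotone auction extracts nearly the full welfare $\val$ from any number of buyers. If the index is positive, no auction earns more than $O(\mye\cdot(1+\log(\val/\mye)))$ per round, even if it is adaptive and non-monotone.\\

For values in $[1/H,1]$ we have $\val/\mye\le 1+\ln H$. So gradient ascent concedes at most $O(\log\log H)$ times Myerson's revenue, where Hedge can concede $\Theta(\log H)$ times. The buyers obtain this protection while remaining free to overbid.

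The difficulty in the upper bound is that the seller picks the number of arms. We would like to argue that a buyer with a high value does almost as well as she would by imitating her own behavior at a low value. That behavior changes over time, and the usual bounds on regret against a moving comparator deteriorate as arms are added. We instead express the regret as a sum of signed areas, one for each arm, and bound each area by an isoperimetric inequality. For gradient ascent the resulting regret is at most $2\sqrt{vv'}+o(1)$ per round between values $v\ge v'$, \emph{for every fixed number of arms}.\\

\noindent\textbf{Forgetting and Swap Regret.} The auctions of~\cite{BMSW18,CWWZ23} exploit the buyer's memory of old bargains. One might therefore hope that any algorithm built for changing environments is safe. One might also hope that low swap regret suffices, as it does in games without private information~\cite{DSS19}. Section~\ref{sec:FSE} gives a single construction that extracts the full surplus from:
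\begin{itemize}
\item Fixed Share, discounted Hedge and sliding-window Hedge, and more generally every algorithm that is \emph{recency-based} (Definition~\ref{def:recency});
\item the Blum--Mansour algorithm, run separately for each value.
\end{itemize}
Fixed Share and gradient ascent both have low regret on every long interval, and yet they fall on opposite sides.\\

\noindent\textbf{Gradient Ascent is Manipulable.} It is asked in~\cite{AZL26} whether gradient ascent is non-manipulable in the model of~\cite{BMSW18}. Section~\ref{sec:manip} shows that it is not: a monotone auction can earn nearly $2\,\mye$. We do not close the gap between this factor and our logarithmic upper bound. The same section shows that the upper bound fails if each value's step size is weighted by its probability.

\subsection{Related Work}\label{sec:related}
The closest works are~\cite{BMSW18} and~\cite{CWWZ23}, whose model we use. Our auctions borrow their device of opening arms from the top down, cheaply at first and at higher prices later. Their analyses concern buyers who compare cumulative rewards over the entire history. A prior-free version of the single-buyer result appears in~\cite{DSS19a}.

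A second line of work designs algorithms that cannot be manipulated. The algorithm in~\cite{BMSW18} treats the buyer's policies at lower values as additional arms. For general Bayesian games,~\cite{MMSS22} introduce polytope swap regret, which also couples the types, since handling each type separately is not enough in that setting. For auctions,~\cite{KSS24} run gradient ascent on a concave reparametrization of the whole bidding strategy, and~\cite{Zhao26,CLWZ26} extend this approach to arbitrary no-regret algorithms. These results give exactly Myerson's bound. Ours gives a weaker bound for algorithms that are run off the shelf, one instance per value.

Technically, our upper bound is a dynamic regret bound in the sense of~\cite{Zin03}. The idea of controlling a learner's movement by its losses appears in~\cite{BB00}. Potential functions are used in~\cite{AB25,AZL26} to obtain guarantees for gradient ascent beyond external regret. Our potential instead involves two runs of the algorithm on different rewards. The final comparison with Myerson's revenue uses standard posted-price arguments, as in~\cite{CHMS10}.

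\section{Preliminaries}\label{sec:prelim}
One item is sold in each of $T$ rounds to $n$ buyers. In every round, buyer $i$ draws a fresh value from a distribution $\D_i$ with finite support in $[0,1]$, independently of everything else. The $\D_i$ need not be identical. Let $w_1<\dots<w_m$, with $m\ge1$, be the positive values in their supports.

Each buyer pulls one of the arms $0,1,\dots,K$. The auction of round $t$ maps the arms pulled to allocation probabilities, which sum to at most $1$, and to expected payments in $[0,B]$. Arm $0$ never allocates and never charges. The numbers $K$ and $B$ are chosen by the seller and do not depend on $T$. All asymptotics are as $T\to\infty$.

Our upper bound allows any such auctions, chosen with knowledge of the whole past. Our constructions are \emph{standard}, meaning that they obey the restrictions of~\cite{CWWZ23}. They are fixed in advance and anonymous, and a buyer's allocation and payment are nondecreasing in her own arm for every choice of the others' arms. Buyers may overbid, so bid labels play no role, and we take the nonzero labels to exceed every price.

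\subsection{Learning Algorithms}
We work in the experts model. Fix a buyer, and let $a_t(k)$ and $p_t(k)$ be the allocation and payment that arm $k$ would give her in round $t$ against the arms the others actually pull. Her reward with value $v$ is $r_t(k)=v\,a_t(k)-p_t(k)$. We write $R_k[s,t)=\sum_{s\le u<t}r_u(k)$.

She keeps one instance of her algorithm for each value $v$, and updates every instance in every round. When her value is $v$, she samples an arm from that instance's distribution $z_t$. All instances start from the uniform distribution and use the same parameters, which the seller knows. Step sizes $\eta=\eta(T)$ always satisfy $\eta\to0$ and $\eta T\to\infty$.

An algorithm is \emph{mean-based}~\cite{BMSW18} if, for some $\gamma=o(1)$, we have $z_t(k)\le\gamma$ whenever $R_k[1,t)<\max_l R_l[1,t)-\gamma T$. We also consider the following algorithms.
\begin{itemize}
\item \emph{Sliding-window Hedge}: $z_t(k)\propto\exp(\eta R_k[\max\{1,t-W\},t))$, where $\eta W\to\infty$ and $W=o(T)$.
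\item \emph{Discounted Hedge}: $z_t(k)\propto\exp\big(\eta\sum_{u<t}(1-\alpha)^{t-1-u}r_u(k)\big)$, where $\alpha=o(\eta)$ and $\alpha T\to\infty$.
\item \emph{Fixed Share}~\cite{HW98}: $z_{t+1}(k)=(1-\alpha)z_t(k)e^{\eta r_t(k)}/Z_t+\alpha/(K+1)$ with $Z_t=\sum_l z_t(l)e^{\eta r_t(l)}$, where $\alpha=o(\eta)$ and $\ln(\eta/\alpha)=o(\eta T)$.
\item \emph{Blum--Mansour}~\cite{BM07}: let $S_t(l,k)=\sum_{u<t}z_u(l)r_u(k)$, and let $Q_t$ be the stochastic matrix with rows $Q_t(l,\cdot)\propto\exp(\eta S_t(l,\cdot))$. Then $z_t$ is the stationary distribution of $Q_t$.
\end{itemize}
The swap regret guarantee of~\cite{BM07} states that, uniformly over rewards in a fixed bounded range and over $t\le T+1$,
\begin{equation}\label{eq:swap}
\sum_l\Big(\max_k S_t(l,k)-S_t(l,l)\Big)=o(T).
\end{equation}

\subsection{Mirror Ascent}
A \emph{regularizer} is a twice continuously differentiable $\psi$ on $(0,1]$ with $\psi''>0$, extended to $0$ by its limit. Mirror ascent chooses $z_{t+1}$ in the simplex to maximize $\eta\ip{r_t}{z}$ minus the Bregman divergence of $z$ from $z_t$ with respect to $\sum_k\psi(z(k))$. Hedge is the case $\psi(z)=z\ln z$, and (projected) gradient ascent is the case $\psi(z)=z^2/2$.

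We call $\psi$ \emph{steep} if $\psi'(z)\to-\infty$ as $z\to0$. Otherwise we put $g(z)=\psi'(z)-\psi'(0)$ and call $\theta_t(k)=g(z_t(k))\in[0,g(1)]$ the \emph{score} of arm $k$. The optimality conditions then read
\begin{equation}\label{eq:step}
\theta_{t+1}(k)=\big(\theta_t(k)+\eta\,(r_t(k)-\lambda_t)\big)^+
\end{equation}
for a multiplier $\lambda_t$. Since $z_t$ and $z_{t+1}$ both sum to $1$, we have $\min_k r_t(k)\le\lambda_t\le\max_k r_t(k)$.

\begin{definition}[Index]\label{def:index}
A steep regularizer has index $0$. A non-steep regularizer has index $\rho$ if $zg'(z)/g(z)$ converges to $\rho<\infty$ as $z\to0$.
\end{definition}

The existence of this limit is our only further regularity assumption. An example of a non-steep regularizer with index $0$ is given by $g(z)=1/\ln(e/z)$. If the index is positive, then by continuity there are constants $0<\rho_-\le1$ and $\rho_+$ with
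\begin{equation}\label{eq:elastic}
\rho_-\le zg'(z)/g(z)\le\rho_+\qquad\text{for all }z\in(0,1].
\end{equation}

\subsection{Benchmarks}
Let $\val=\E[\max_i v_i]$, and let $\mye$ be the optimal revenue of a truthful one-shot auction~\cite{Mye81}. No-regret buyers never pay more than $T\cdot\val+o(T)$ in expectation, because arm $0$ is always available~\cite{CWWZ23}. We say that an algorithm \emph{permits full surplus extraction} if, for all $n$, all $\D_1,\dots,\D_n$ and all $\delta>0$, some standard auction earns at least $(1-\delta)T\cdot\val-o(T)$ in expectation when every buyer uses it. We can now state the main result.

\begin{theorem}[Zero--one law]\label{thm:main}
Let $\psi$ be a regularizer with index $\rho$.
\begin{enumerate}
\item If $\rho=0$, then mirror ascent with $\psi$ permits full surplus extraction.
\item If $\rho>0$, then against buyers who use mirror ascent with $\psi$, every seller has expected revenue at most $C_\psi\, T\cdot\mye\cdot(1+\ln(\val/\mye))+o(T)$, where $C_\psi$ depends only on $\psi$. In particular, for every $n$ and $\delta>0$ there are i.i.d.\ values for which no seller earns more than $\delta T\cdot\val+o(T)$.
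\end{enumerate}
\end{theorem}

Section~\ref{sec:FSE} proves the first part and Section~\ref{sec:UB} proves the second.

\section{Full Surplus Extraction Beyond Mean-Based Buyers}\label{sec:FSE}
We begin by isolating the property that forgetful versions of Hedge have in common.

\begin{definition}[Recency-Based Algorithm]\label{def:recency}
Fix $\tau,\gamma,L$. Arm $b$ is \emph{outdone} in round $t$ if there are arms $b',c$ and rounds $s_0\le s_1\le t-\tau$ such that:
\begin{enumerate}
\item[(i)] $R_{b'}[t-\tau,t)\ge R_b[t-\tau,t)+\gamma\tau$;
\item[(ii)] $r_u(b')\ge r_u(b)$ for all $s_0\le u<t-\tau$;
\item[(iii)] $R_c[s_0,s_1)\ge R_b[s_0,s_1)+L\tau$.
\end{enumerate}
An algorithm is \emph{$(\tau,\gamma,L,\beta)$-recency-based} if, on all rewards in $[-2,1]$, it gives each outdone arm probability at most $\beta$. It is \emph{recency-based} if for every $\gamma\in(0,1)$ there is an $L$ such that, for every $K$, this holds with some $\tau\to\infty$, $\tau=o(T)$ and $\beta=o(1)$.
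\end{definition}

Informally, arm $b$ once suffered a loss large enough to erase its earlier record, it then did no better than $b'$, and lately it has done noticeably worse. The proof of the next proposition is in Appendix~\ref{app:FSE}.

\begin{proposition}\label{prop:examples}
Sliding-window Hedge, discounted Hedge and Fixed Share are recency-based. Mirror ascent with a steep regularizer is mean-based.
\end{proposition}

\begin{theorem}\label{thm:FSE}
The following permit full surplus extraction: every recency-based algorithm, the Blum--Mansour algorithm, and mirror ascent with any regularizer of index $0$.
\end{theorem}

\subsection{Defining the Auction}
For each value $w_j$ we maintain an arm priced at exactly $w_j$, after an introductory discount. The arms meant for lower values would be better deals. But they are replaced so often that none of them lasts long enough to outweigh that discount.

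At any time an arm is either \emph{dormant} (no item and no payment) or \emph{open} at some price. Arm $0$ is always dormant. There are two kinds of rounds.
\begin{itemize}
\item In a \emph{quiet} round, each buyer who pulls an open arm receives the item with probability $1/n$, and pays the arm's price if she does.
\item In a \emph{main} round, the item goes to a uniformly random buyer among those on the highest open arm pulled. She pays that arm's price.
\end{itemize}
Set $w_0=0$ and $w_{m+1}=2$. Let $\Delta\le\min_{0\le j\le m}(w_{j+1}-w_j)$ be the reciprocal of an integer. Given integers $N$ and $T_0$, put
\[
A=N+8n/\Delta,\qquad T_j=A^jT_0,\qquad \ell_j=4nT_{j-1}/\Delta .
\]

\begin{definition}[Nested Auction]
The procedure $\run(0)$ holds $T_0$ main rounds. For $1\le j\le m$, the procedure $\run(j)$ has three steps.
\begin{enumerate}
\item Open the highest dormant arm at price $w_j-\Delta/2$, and hold $\ell_j$ quiet rounds. This arm is the \emph{target} of the call.
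\item Raise the target's price to $w_j$, and execute $\run(j-1)$ a total of $N$ times.
\item Raise to $w_{j+1}$ the price of every arm opened during this call, including its subcalls. Hold $\ell_j$ quiet rounds.
\end{enumerate}
\end{definition}

All arms are initially dormant, and we supply as many as the calls need. A call of $\run(j)$ lasts $2\ell_j+NT_{j-1}=T_j$ rounds. A call of $\run(m)$ opens $1+N+\dots+N^{m-1}$ arms, and a fraction $(N/A)^m$ of its rounds are main rounds.

By induction, every open arm has price at least $w_{j+1}$ when a call of $\run(j)$ begins. Thus the dormant arms are always the lowest ones, and prices are nondecreasing in the arm. It follows that the auction is standard. All rewards lie in $[-2,1]$.

\begin{observation}\label{obs:rewards}
Consider value $w_j$ and a call of $\run(j)$ with target $k$. Whatever the other buyers do:
\begin{enumerate}
\item[(a)] In Step 1, arm $k$ earns $2T_{j-1}$ in total. Lower arms earn $0$, and higher arms earn at most $0$ in each round.
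\item[(b)] In each round of Step 2, arm $k$ earns $0$ and higher arms earn at most $0$. Each lower arm has nonnegative rewards in Step 2, with total at most $T_{j-1}$.
\item[(c)] In Step 3, arm $k$ loses at least $\Delta/n$ per round, and so at least $4T_{j-1}$ in total. Arms opened during the call earn the same as $k$, and higher arms earn no more.
\end{enumerate}
In rounds of $\run(m)$ outside all calls of $\run(j)$, no arm has positive reward.
\end{observation}
\begin{proof}
In Step 1 the target earns $\ell_j\Delta/(2n)=2T_{j-1}$. In Step 2, a lower arm has price at most $w_j$ during the call of $\run(j-1)$ in which it is opened. That call lasts $T_{j-1}$ rounds, and afterwards the price is exactly $w_j$. The other claims follow by comparing prices with $w_j$.
\end{proof}

\subsection{Buyer Behavior}
For each $j\ge1$, every main round lies in Step 2 of exactly one call of $\run(j)$. A buyer with value $w_j$ \emph{complies} in that round if she pulls the target of this call or a higher arm. Probabilities below are conditional on the past and on the current values.

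\begin{lemma}\label{lem:single}
Suppose that the seller executes $\run(m)$ once, with $T_0=\lfloor T/A^m\rfloor$. A buyer who is mean-based, or who uses the Blum--Mansour algorithm, complies with probability $1-o(1)$ in every main round.
\end{lemma}
\begin{proof}
Fix the value $w_j$ and write $M=T_{j-1}=\Theta(T)$. By Observation~\ref{obs:rewards}, throughout Step 2 the target leads every lower arm by at least $M$ in cumulative reward. This settles the mean-based case.

For Blum--Mansour, call a moment \emph{clean} if $S(l,l)\le o(T)$ for all $l$. By~\eqref{eq:swap}, all entries of $S$ are then at most $o(T)$. No entry increases outside the calls of $\run(j)$, and the number of calls is constant. So it suffices to show that a call which starts clean has the required behavior and ends clean.

Let $k$ be the target. Column $k$ of $S$ is zero when the call starts. After Step 1 it is nonnegative with sum $2M$, while all other entries are still at most $o(T)$. For $l\ne k$, \eqref{eq:swap} gives $S(l,k)\le S(l,l)+o(T)\le o(T)$. Hence $S(k,k)=2M-o(T)$.

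Fix $\xi\in(0,1)$, and let $D_t$ be the sum of $1-z_u(k)$ over the rounds $u<t$ since Step 2 began. Consider a round $t$ of Step 2 or Step 3 in which
\begin{equation}\label{eq:boot}
D_t\le\xi M/6\qquad\text{and}\qquad S_t(k,k)\ge\xi M .
\end{equation}
In each row $l\neq k$, entry $k$ trails the largest entry by at most $3D_t+o(T)$. Therefore
\[
Q_t(l,k)\ge e^{-\eta(\xi M/2+o(T))}/(K+1).
\]
In row $k$, Observation~\ref{obs:rewards} shows that entry $k$ leads the entry of every open arm by at least $M-o(T)$. It leads the entry of every dormant arm by $S_t(k,k)$. Therefore $1-Q_t(k,k)\le Ke^{-\eta(\xi M-o(T))}$. Under the stationary distribution, the flow into $k$ equals the flow out of $k$, and so
\[
1-z_t(k)\le\frac{1-Q_t(k,k)}{\min_{l\ne k}Q_t(l,k)}\le(K+1)^2e^{-\eta(\xi M/2-o(T))}=o(1).
\]
It follows that $D_t=o(T)$ for as long as~\eqref{eq:boot} holds. For large $T$, the first condition in~\eqref{eq:boot} thus cannot fail before the second.

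In Step 2 the entry $S(k,k)$ is constant, so the buyer pulls $k$ with probability $1-o(1)$ throughout. In Step 3 she keeps doing so until $S(k,k)$ drops below $\xi M$. This happens before the step ends, since $k$ loses at least $4M$ during it. At that moment the other diagonal entries are at most $o(T)+D_t=o(T)$, and no entry increases in the rest of the step. Since $\xi$ was arbitrary, the call ends clean.
\end{proof}

A recency-based buyer may remember only $o(T)$ rounds. The seller must then repeat the auction many times with the same arms, and she does so in \emph{cycles}. Put $\gamma=A^{-m}/2$ and $T_0=\lfloor2\gamma\tau\rfloor$, so that $T_m\le\tau$ and, for large $T$, $T_0\ge\gamma\tau$. A cycle has three parts.
\begin{enumerate}
\item[I.] Open all arms except $0$ at price $2$, and hold $\lceil nL\tau\rceil$ quiet rounds.
\item[II.] Lower all these prices to $0$, and hold $\lceil nL\tau/w_1\rceil+\tau$ quiet rounds.
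\item[III.] Make all arms dormant, and execute $\run(m)$ a total of $J$ times.
\end{enumerate}

\begin{lemma}\label{lem:cycle}
If the seller repeats this cycle, a $(\tau,\gamma,L,\beta)$-recency-based buyer complies with probability at least $1-K\beta$ in every main round.
\end{lemma}
\begin{proof}
Fix the value $w_j$ and a main round $t$. Let $k$ be the target of the current call of $\run(j)$. We show that each arm $b<k$ is outdone, with $b'=k$. The call began within the last $\tau$ rounds. Since then, $k$ has earned at least $T_{j-1}\ge\gamma\tau$ more than $b$, by Observation~\ref{obs:rewards}.

If $b\neq0$, then $b$ and $k$ had identical rewards from the start of the cycle to the start of the call. Take $[s_0,s_1)$ to be Part I and $c=0$. Conditions (i) and (ii) follow, and (iii) holds because $b$ loses at least $1/n$ in each round of Part I.

If $b=0$, take $[s_0,s_1)$ to be the first $\lceil nL\tau/w_1\rceil$ rounds of Part II and $c=k$. Arm $k$ earns at least $w_1/n$ in each of these rounds, and its rewards remain nonnegative until the call begins. Again (i)--(iii) hold.
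\end{proof}

For non-steep regularizers of index $0$, the seller induces recency-based behavior by duplicating arms. Suppose that each arm, including arm $0$, is replaced by $C$ copies which the auction treats identically. Copies always have equal probabilities, so their totals define an algorithm on the original arms. The proof of the next lemma is in Appendix~\ref{app:FSE}.

\begin{lemma}\label{lem:copies}
Let $\psi$ be non-steep with index $0$. For all $\gamma,\beta\in(0,1)$ there is a $C$ such that, for every $K$ and all large $T$, mirror ascent with $C$ copies of each arm is $(\tau,\gamma,13,\beta)$-recency-based for some $\tau=\Theta(1/\eta)$.
\end{lemma}

\subsection{Analyzing the Revenue}
\begin{proof}[Proof of Theorem~\ref{thm:FSE}]
Prices are nondecreasing in the arm. So if a buyer with the highest value complies in a main round, that round's revenue is at least $\max_iv_i$, whatever the others do. Payments in all other rounds are nonnegative. Choose $N$ with $(N/A)^m\ge1-\delta/3$.

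For Blum--Mansour, Lemma~\ref{lem:single} now gives the claim. The same lemma and Proposition~\ref{prop:examples} give it for steep regularizers.

For a recency-based algorithm, $N$ determines $\gamma$, and $\gamma$ determines $L$. Parts I and II last $O(\tau)$ rounds, with a constant independent of $J$, while $T_m=(1-o(1))\tau$. Choose a constant $J$ such that Part III occupies at least a $1-\delta/3$ fraction of each cycle. This determines $K$, and then $\tau$. For large $T$ we have $K\beta\le\delta/3$, and the final incomplete cycle has $o(T)$ rounds. By Lemma~\ref{lem:cycle}, the expected revenue is at least $(1-\delta/3)^3\,T\cdot\val-o(T)$.

For a non-steep regularizer of index $0$, make the same choices with $L=13$. Then duplicate the arms according to Lemma~\ref{lem:copies}, with $\beta=\delta/(3K)$.
\end{proof}

\section{Mirror Ascent with Positive Index}\label{sec:UB}
We now show that a positive index protects the buyers against every seller.

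\begin{theorem}\label{thm:UB}
Suppose that each buyer uses mirror ascent with a non-steep regularizer satisfying~\eqref{eq:elastic}. Regularizers and step sizes may differ between buyers. Then every adaptive seller has expected revenue at most
\[
T\cdot\mye\cdot\Big(11+2\ln\frac1{\rho_-}+2(1+\rho_+)\ln\frac{\val}{\mye}\Big)+o(T).
\]
For gradient ascent, the factor in parentheses is $11+4\ln(\val/\mye)$.
\end{theorem}

\subsection{Imitating a Lower Value}
The main step is a statement about online learning alone. It compares two runs of the same algorithm on different rewards. The parameters $K$ and $B$ affect only the lower-order term.

\begin{lemma}[Imitation Lemma]\label{lem:imitate}
Let $v,v'\in[0,1]$. Let $(r_t)$ and $(r'_t)$ be arbitrary reward sequences with entries in $[-B,v]$ and $[-B,v']$ respectively, and with $r_t(0)=r'_t(0)=0$. Let $(z_t)$ and $(z'_t)$ be the corresponding runs of mirror ascent, with a common step size and a common regularizer satisfying~\eqref{eq:elastic}. Then $\sum_t\ip{z_t}{r_t}\ge-o(T)$, and for every fixed $\varepsilon\in(0,1]$,
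\[
\sum_t\ip{z'_t-z_t}{r_t}\le\Big(\varepsilon v+\frac{v'}{\rho_-\,\varepsilon^{\rho_+}}\Big)T+o(T).
\]
The $o(T)$ terms are uniform over the reward sequences.
\end{lemma}
\begin{proof}
Primed symbols $z',\theta'$ refer to the second run. By~\eqref{eq:step}, a score moves by at most $(B+1)\eta$ per round. Since $g^{-1}$ is uniformly continuous, a probability moves by $o(1)$ per round.

Extend the scores to real times in $[1,T+1]$ by linear interpolation, and set $z(k)=g^{-1}(\theta(k))$ and $z'(k)=g^{-1}(\theta'(k))$. Each of these paths is continuous, and is monotone within each round. At all times $\sum_kz(k)=1+o(1)$, and likewise for $z'$. Integrals are taken along the paths. We write $(d\theta)^+$ and $(d\theta)^-$ for upward and downward variation.

\emph{Step 1: utility is the sum of the multipliers.} If $z_{t+1}(k)>0$, there is no truncation in~\eqref{eq:step}. Hence
\[
\eta\sum_t\big(\ip{z_{t+1}}{r_t}-\lambda_t\big)=\sum_t\ip{z_{t+1}}{\theta_{t+1}-\theta_t}=\sum_k\int z(k)\,d\theta(k)+o(\eta T).
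\]
Each integral on the right depends only on the endpoints of the path, and is at most $g(1)$ in absolute value. Replacing $z_{t+1}$ by $z_t$ and using $\eta T\to\infty$ gives
\begin{equation}\label{eq:util}
\sum_t\ip{z_t}{r_t}=\sum_t\lambda_t+o(T).
\end{equation}
For arm $0$, \eqref{eq:step} gives $\theta_{t+1}(0)-\theta_t(0)\ge-\eta\lambda_t$. So $\sum_t\lambda_t\ge-g(1)/\eta=-o(T)$, which proves the first claim.

\emph{Step 2: scores rise slowly.} In round $t$, no score rises by more than $\eta(v-\lambda_t)$, and this quantity is nonnegative. We weight the arms by their probabilities and use $\sum_t\lambda_t\ge-o(T)$. The same argument applies to the second run, so
\begin{equation}\label{eq:rise}
\sum_k\int z(k)\,(d\theta(k))^+\le\eta vT+o(\eta T),\qquad
\sum_k\int z'(k)\,(d\theta'(k))^+\le\eta v'T+o(\eta T).
\end{equation}

\emph{Step 3: regret is bounded by an area.} By~\eqref{eq:step}, $\eta(r_t(k)-\lambda_t)\le\theta_{t+1}(k)-\theta_t(k)$ for every arm. Multiply by $z'_t(k)$, sum over $k$ and $t$, and apply~\eqref{eq:util}:
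\begin{equation}\label{eq:area}
\eta\sum_t\ip{z'_t-z_t}{r_t}\le\sum_k\int z'(k)\,d\theta(k)+o(\eta T).
\end{equation}

\emph{Step 4: bounding the area.} Fix an arm and drop it from the notation. We split the integral as
\begin{equation}\label{eq:split}
\int z'\,d\theta=\int\min\{z',\varepsilon z\}\,d\theta+\int(z'-\varepsilon z)^+\,d\theta .
\end{equation}
The first term is at most $\varepsilon\int z\,(d\theta)^+$. We charge the second term to the movement of the second run, using the potential
\[
G(\theta,y)=\int_0^\theta\big(y-\varepsilon g^{-1}(u)\big)^+du,\qquad\theta\in[0,g(1)],\ y\in[0,1].
\]
This function takes values in $[0,g(1)]$ and has continuous partial derivatives
\[
\partial_\theta G=(y-\varepsilon g^{-1}(\theta))^+,\qquad
\partial_yG=\min\big\{\theta,\ g(\min\{1,y/\varepsilon\})\big\}.
\]
Integrating the upper bound in~\eqref{eq:elastic} gives $g(cy)\le c^{\rho_+}g(y)$ whenever $c\ge1$ and $cy\le1$. Thus $0\le\partial_yG\le\varepsilon^{-\rho_+}g(y)$. The chain rule along the path $(\theta,z')$ now yields
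\[
\int(z'-\varepsilon z)^+\,d\theta=\int dG-\int\partial_yG\,dz'\le g(1)+\varepsilon^{-\rho_+}\int g(z')\,(dz')^- .
\]
The signed integral $\int g(z')\,dz'$ depends only on the endpoints, and is at least $-g(1)$. So we may replace downward by upward variation at an additive cost of $g(1)$. Finally, the lower bound in~\eqref{eq:elastic} gives $g(z')(dz')^+\le z'(d\theta')^+/\rho_-$. Substituting into~\eqref{eq:split},
\[
\int z'\,d\theta\le\varepsilon\int z\,(d\theta)^++\frac{1}{\rho_-\,\varepsilon^{\rho_+}}\int z'\,(d\theta')^++O(1).
\]
Summing over the arms and applying~\eqref{eq:rise} and~\eqref{eq:area} proves the lemma.
\end{proof}

For gradient ascent we have $\rho_-=\rho_+=1$. If $0<v'\le v$, the choice $\varepsilon=\sqrt{v'/v}$ gives the bound $2\sqrt{vv'}$ quoted in the introduction.

\subsection{Bounding the Revenue}
The Imitation Lemma acts as an approximate incentive constraint between values that are far apart. The seller can therefore profit from an increase in allocation only over a bounded range of values.

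\begin{proof}[Proof of Theorem~\ref{thm:UB}]
Put $\varepsilon=\mye/\val\in(0,1]$ and $\Lambda=\varepsilon^{-1-\rho_+}/\rho_-$. Note that $\Lambda\ge1/\varepsilon$.

Fix a buyer $i$ and a realization of play. For $v$ in the support of $\D_i$, let $z^v_t$ be the distribution of the instance for $v$, and define
\[
X_i(v)=\frac1T\sum_t\ip{z^v_t}{a_t},\qquad P_i(v)=\frac1T\sum_t\ip{z^v_t}{p_t}.
\]
Her current value is independent of the past, the current auction and the other buyers' current arms. So her expected allocation and payment per round are $\E[X_i(v_i)]$ and $\E[P_i(v_i)]$, where $v_i\sim\D_i$ is an independent draw.

The first claim of Lemma~\ref{lem:imitate} gives
\begin{equation}\label{eq:IR}
P_i(v)\le vX_i(v)+o(1).
\end{equation}
If $v'\le v/\Lambda$ is also in the support, the second claim gives
\[
vX_i(v)-P_i(v)\ge vX_i(v')-P_i(v')-2\varepsilon v-o(1),
\]
and $P_i(v')\le\varepsilon v+o(1)$ by~\eqref{eq:IR}. Let $\bar X_i(u)$ be the maximum of $X_i$ over support values at most $u$, or $0$ if there are none. We conclude that
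\begin{equation}\label{eq:pay}
P_i(v)\le v\big(\bar X_i(v)-\bar X_i(v/\Lambda)\big)+3\varepsilon v+o(1).
\end{equation}

Let $v^*$ be the largest value in any support with $\sum_i\Pr[v_i\ge v^*]>1/2$. Then $\sum_i\Pr[v_i>v^*]\le1/2$. Let $M_i=\max_{u>v^*}u\Pr[v_i\ge u]$. We claim that
\begin{equation}\label{eq:bench}
v^*\le3\,\mye,\qquad\sum_iM_i\le2\,\mye,\qquad\sum_i\E[v_i\one\{v_i>v^*\}]\le2\,\val .
\end{equation}
The first inequality holds because the posted price $v^*$ sells with probability at least $1-e^{-1/2}>1/3$. For the second, approach the buyers in turn with the prices attaining the $M_i$. Each buyer is reached with probability at least $1/2$. For the third, a buyer whose value exceeds $v^*$ is the only such buyer with probability at least $1/2$.

By~\eqref{eq:IR}, and since there is one item, values at most $v^*$ contribute at most $v^*+o(1)$ to the expected revenue per round.

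For values above $v^*$ we use~\eqref{eq:pay}. The function $\bar X_i$ is a nondecreasing step function whose jumps sum to at most $1$. A jump at $w$ contributes to $\bar X_i(v)-\bar X_i(v/\Lambda)$ exactly when $w\le v<\Lambda w$. Suppose that this range contains a support value above $v^*$, and let $u$ be the smallest one. Then
\[
\E\big[v_i\one\{v_i>v^*,\ w\le v_i<\Lambda w\}\big]\le u\Pr[v_i\ge u]+\int_u^{\Lambda u}\Pr[v_i\ge s]\,ds\le(1+\ln\Lambda)M_i .
\]
So in every realization, the first term of~\eqref{eq:pay} contributes at most $(1+\ln\Lambda)M_i$ in expectation over $v_i$. By~\eqref{eq:bench}, the expected revenue per round is at most
\[
3\,\mye+2(1+\ln\Lambda)\,\mye+6\varepsilon\,\val+o(1)=(11+2\ln\Lambda)\,\mye+o(1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part 1 is contained in Theorem~\ref{thm:FSE}, and the bound in Part 2 is Theorem~\ref{thm:UB}. For the final claim, let $\mathcal E_m$ be the distribution on $\{1,1/2,\dots,2^{1-m}\}$ that gives value $v$ probability $\kappa/v$, where $\kappa=1/(2^m-1)$. Its mean is $m\kappa$, and every posted price earns less than $2\kappa$ from one buyer. With $n$ such buyers, $\val\ge m\kappa$ and $\mye\le2n\kappa$. So $\val/\mye\to\infty$ as $m\to\infty$, and the bound becomes an arbitrarily small fraction of $T\cdot\val$.
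\end{proof}

\subsection{Gradient Ascent is Manipulable}\label{sec:manip}
The factor in Theorem~\ref{thm:UB} cannot be reduced to $1$, even for one buyer. The proof of the following theorem is in Appendix~\ref{app:UB}.

\begin{theorem}\label{thm:manip}
Suppose that a single buyer uses gradient ascent. For all $B\ge2$ and $\delta>0$, some standard auction with payments at most $B$ has expected revenue at least
\[
T\cdot\Big(\E\Big[v^2\,\frac{B-1}{B-v}\Big]-\delta\Big)-o(T).
\]
\end{theorem}

If $v$ is uniform on $\{1/2,1\}$ and $B=2$, the expectation is $7/12$, while $\mye=1/2$. If $\Pr[v\ge u]=1/(Hu)$ on $[1/H,1]$, then $\E[v^2]=(2-1/H)\,\mye$. A fine discretization, with $H$ and $B$ large, therefore gives a ratio arbitrarily close to $2$. Dividing values and prices by $B$ only rescales the step size, so these examples also fit the normalization of~\cite{BMSW18}.

Our upper bound uses the same step size for every value. Gradient ascent on the buyer's \emph{ex ante} utility instead uses step size $\eta\Pr[v]$ for value $v$. That version has no comparable guarantee.

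\begin{proposition}\label{prop:exante}
Suppose that a single buyer with distribution $\mathcal E_m$ uses gradient ascent with step size $\eta\Pr[v]$ for value $v$. A standard auction with two arms earns at least $T\cdot\val/4-o(T)\ge(m/8)\,T\cdot\mye-o(T)$.
\end{proposition}
\begin{proof}
Arm $1$ always gives the item. Its price $p$ alternates between $0$ and $2$ in blocks of $\lceil2/(\eta\kappa)\rceil$ rounds. The probability that value $v$ pulls it changes by $\eta\kappa(v-p)/(2v)$ per round, truncated to $[0,1]$. So it rises to $1$ in each free block. In each priced block it falls linearly to $0$, taking at least $v/(\eta\kappa)$ rounds. After weighting by $\Pr[v]=\kappa/v$, each of the $m$ values pays at least $(1-o(1))/\eta$ per pair of blocks. This is $(1-o(1))\,m\kappa/4$ per round in total.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
Full surplus extraction reaches well beyond mean-based learning. It survives both forgetting and low swap regret at each value (Section~\ref{sec:FSE}). For mirror ascent, it is possible exactly when the regularizer has index zero. A positive index limits the seller's advantage over Myerson's revenue to the logarithm of what it would otherwise be (Section~\ref{sec:UB}). Several questions remain.
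\begin{itemize}
\item Is the revenue against gradient ascent always $O(\mye)$? Our bounds on the worst-case ratio are $2$ and $11+4\ln(\val/\mye)$.
\item Our results assume full feedback. What happens with bandit feedback, or with regularizers that are not separable?
\item Our auction for recency-based buyers assumes a common time scale that the seller knows. Can the full surplus be extracted when time scales differ widely or are unknown?
\end{itemize}

\appendix
\section{Omitted Proofs from Section~\ref{sec:FSE}}\label{app:FSE}
Rewards in this section lie in $[-2,1]$, so two rewards differ by at most $3$. If $b$ is outdone in round $t$, with $b',c,s_0,s_1$ as in Definition~\ref{def:recency}, then
\begin{equation}\label{eq:windows}
R_{b'}[s,t)\ge R_b[s,t)+\gamma\tau\ \ \text{for all }s\in[s_0,t-\tau],\qquad\text{and}\qquad s_1-s_0\ge L\tau/3 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:examples}]
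In the first three cases, let $b$ be outdone in round $t$. The assumptions on the parameters ensure that $\tau\to\infty$ and $\tau=o(T)$.

\emph{Sliding-window Hedge.} Take $\tau=W$ and $L=1$. Then $z_t(b)\le e^{-\eta\gamma W}=o(1)$.

\emph{Discounted Hedge.} Take $\tau=\lfloor\gamma/(12\alpha)\rfloor$, and consider the discounted lead of $b'$ over $b$. The last $\tau$ rounds have weights in $[1-\alpha\tau,1]$, so they contribute at least $\gamma\tau-3\alpha\tau^2\ge3\gamma\tau/4$. The rounds in $[s_0,t-\tau)$ contribute a nonnegative amount. Earlier rounds contribute at least $-3e^{-\alpha L\tau/3}/\alpha$. Since $\alpha\tau\to\gamma/12$, this is at least $-\gamma\tau/4$ if $L$ is large enough in terms of $\gamma$. Hence $z_t(b)\le e^{-\eta\gamma\tau/2}=o(1)$.

\emph{Fixed Share.} Put $M=\ln(\eta/\alpha)$, which tends to infinity. Take $\tau=\lfloor M/(6\eta)\rfloor$ and $L=18$. Define
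\[
\Gamma_k[s,t)=\prod_{s\le u<t}(1-\alpha)e^{\eta r_u(k)}/Z_u .
\]
Each factor lies in $[(1-\alpha)e^{-3\eta},e^{3\eta}]$. Unrolling the update gives, for $s\le t$,
\begin{equation}\label{eq:unroll}
z_t(k)=z_s(k)\,\Gamma_k[s,t)+\frac{\alpha}{K+1}\sum_{u=s+1}^t\Gamma_k[u,t).
\end{equation}
For large $T$, a product of at most $\lceil1/\eta\rceil$ factors is at least $e^{-4}$. Apply~\eqref{eq:unroll} with $s=1$. Keep only the first term if $t\le\lceil1/\eta\rceil$, and only the last $\lceil1/\eta\rceil$ terms otherwise. This shows that every probability is always at least $f=e^{-4-M}/(K+1)$. By~\eqref{eq:unroll} again, every $\Gamma_k[s,t)$ is at most $1/f$.

Now apply~\eqref{eq:unroll} with $k=b$ and $s=s_0$. By condition (iii), the first term is at most
\[
e^{-\eta L\tau}\,\Gamma_c[s_0,s_1)\,\Gamma_b[s_1,t)\le e^{-\eta L\tau}/f^2=O(K^2e^{-M}).
\]
By~\eqref{eq:windows}, the terms with $u\le t-\tau$ sum to at most $e^{-\eta\gamma\tau}z_t(b')$. The remaining terms sum to at most $\alpha\tau e^{3\eta\tau}\le Me^{-M/2}$. All three bounds are $o(1)$.

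\emph{Steep regularizers.} The iterates stay in the interior of the simplex, so
\[
\psi'(z_t(l))-\psi'(z_t(k))=\eta\big(R_l[1,t)-R_k[1,t)\big).
\]
An arm that trails by more than $\sqrt{T/\eta}=o(T)$ thus has $\psi'(z_t(k))\le\psi'(1)-\sqrt{\eta T}$. Hence $z_t(k)=o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:copies}]
All copies of an arm share one score, which lies in $[0,\theta^*]$ for $\theta^*=g(1/C)$. Because the index is $0$,
\[
\ln\frac{g(1/C)}{g(\beta/C)}=\int_{\beta/C}^{1/C}\frac{zg'(z)}{g(z)}\,\frac{dz}{z}\longrightarrow0\qquad\text{as }C\to\infty .
\]
Choose $C$ with $g(\beta/C)\ge(1-\gamma/7)\theta^*$, and take $\tau=\lfloor\theta^*/(6\eta)\rfloor$. It suffices to show that an arm $b$ outdone in round $t$ has $\theta_t(b)\le(1-\gamma/7)\theta^*$.

Suppose that $\theta_u(b)>0$ for all $u\in(s_0,s_1]$. Then the score of $b$ is never truncated during $[s_0,s_1)$. By~\eqref{eq:step}, $\theta(c)-\theta(b)$ increases over this interval by at least $13\eta\tau>2\theta^*$, which is impossible. So there is a last round $s\le t$ with $\theta_s(b)=0$, and $s>s_0$.

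If $s>t-\tau$, then $\theta_t(b)\le3\eta\tau\le\theta^*/2$. Otherwise, the score of $b$ is not truncated during $[s,t)$, and~\eqref{eq:windows} gives $\theta_t(b')-\theta_t(b)\ge\eta\gamma\tau\ge\gamma\theta^*/7$. The claim holds in both cases.
\end{proof}

\section{Omitted Proofs from Section~\ref{sec:UB}}\label{app:UB}
\begin{proof}[Proof of Theorem~\ref{thm:manip}]
For gradient ascent, scores and probabilities coincide. In this proof an open arm gives the item with certainty. We measure time in units of $1/\eta$ rounds; rounding to whole rounds causes only $o(1)$ errors. The seller alternates between a \emph{reset} and a \emph{sweep}. Fix a value $v\ge w_1$.

\emph{The reset.} First, all nonzero arms are open at price $B$ for time $3$. Their rewards are at most $-1$, so none of them gains probability, and arm $0$ gains $-\eta\lambda_t\ge0$. A nonzero arm whose probability remains positive loses at least $\eta(1+\lambda_t)$. If there is such an arm, then $-\lambda_t\ge1+\lambda_t$, and arm $0$ gains at least $\eta/2$. Hence all probability ends on arm $0$.

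Next, all nonzero arms are free for time $3/w_1$. Arm $0$ loses $\eta vK/(K+1)$ per round until it is empty. By symmetry, the reset ends with the uniform distribution on arms $1,\dots,K$. Its length does not depend on $K$.

\emph{The sweep.} Take integers $N\ll S\ll K$, and let
\[
h=\Big(\frac{NB}{2(B-1)}+2\Big)^{-1}.
\]
All arms start dormant. For $0\le i<S$, arm $K-i$ opens at time $ih/N$. It is free for time $h$, and afterwards has price $B$. The sweep ends at time $Sh/N+2h$. Higher arms open earlier and become expensive earlier, so the auction is standard.

Suppose for a moment that~\eqref{eq:step} held with $\lambda_t=0$ and zero initial scores. Then arm $0$ would have probability $0$, and an arm opened time $a$ ago would have probability
\[
f(a)=\big(\min\{va,\ Bh-(B-v)a\}\big)^+ .
\]
The graph of $f$ is a triangle of height $vh$ and base $Bh/(B-v)\le2h$. The ages of the open arms are spaced $h/N$ apart, so their total probability would be at most
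\[
\frac Nh\int f+\max f=\frac{NhBv}{2(B-v)}+vh\le1-h .
\]

We now show that this idealization is accurate. The $K-S\ge K/2$ nonzero arms that are never opened have a common probability $y_t\le2/K$. For as long as it stays positive, $\eta\sum_{s\le u<t}\lambda_u=y_s-y_t$ has absolute value at most $2/K$. Unrolling~\eqref{eq:step} from the sweep's first round $t_0$ gives
\[
z_t(k)=\max\Big\{z_{t_0}(k)+\eta\sum_{t_0\le u<t}(r_u(k)-\lambda_u),\ \max_{t_0<s\le t}\ \eta\sum_{s\le u<t}(r_u(k)-\lambda_u)\Big\}.
\]
So each of the other $S+1$ arms is within $3/K+o(1)$ of its idealized probability. The never-opened arms then have total probability at least $h-3(S+1)/K-o(1)\ge h/2$, for large $K$. Since $y_t$ moves by $O(\eta)$ per round, it remains positive throughout the sweep.

Up to an error that vanishes as $T\to\infty$ and then $K\to\infty$, each opened arm therefore collects
\[
B\int_h^{2h}f(a)\,da=\frac{Bv^2h^2}{2(B-v)} .
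\]
As $S\to\infty$, the revenue per round tends to $N/h$ times this quantity. As $N\to\infty$ we have $Nh\to2(B-1)/B$, so the limit is $v^2(B-1)/(B-v)$. The support is finite, so we can choose $N$, then $S$, then $K$ large enough for all values at once.
\end{proof}

\end{document}
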